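\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\htop}{h_{\mathrm{top}}}

\title{Measurable pseudo-Anosov maps are Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Measurable pseudo-Anosov maps, introduced by Boyland, de Carvalho and Hall, are surface homeomorphisms which expand and contract a pair of measured turbulations by a constant factor~$\lambda$. They were known to be ergodic under a hypothesis connecting different tartans. We prove, with no additional hypothesis, that they are Bernoulli with entropy $\log\lambda$, and that both $\lambda$ and the ambient measure are determined by the homeomorphism.

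The ambient measure need not have maximal entropy: we construct a measurable pseudo-Anosov map of the sphere whose topological entropy is infinite. The topological entropy does equal $\log\lambda$ when finitely many stream arcs suffice to cut the surface into small pieces.
\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Anosov map~\cite{Th} preserves the product of the transverse measures on its two foliations. With respect to this measure it is a Bernoulli automorphism, and its entropy, like its topological entropy, is the logarithm of its dilatation~\cite{FLP}. These facts are read off from a finite Markov partition, whose construction relies on the foliations having a product structure away from finitely many points.

In order to obtain models which vary continuously in a parameterized family, Boyland, de Carvalho and Hall~\cite{dyn,uni} introduced the much larger class of \emph{measurable pseudo-Anosov maps}. The foliations are replaced by \emph{turbulations}, whose \emph{streamlines} fill only a set of full measure. Charts are replaced by \emph{tartans}, which are product sets of positive measure, possibly nowhere dense. In~\cite{uni} these authors built a family of examples from tent maps, and deduced from the construction that its members are ergodic and have topological entropy $\log\lambda$. For general measurable pseudo-Anosov maps they proved transitivity and density of periodic points. They also proved ergodicity, provided that the \emph{tartan connection hypothesis} (or a chained version of it) holds~\cite[Section~7]{dyn}. The hypothesis asks that the stable streamlines through any compatible tartan of positive measure meet the unstable streamlines through any other in a set of positive measure.

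\smallskip
We show that the definition alone implies much more. Every measurable pseudo-Anosov map $F$, with ambient measure $\mu$ and dilatation $\lambda$, has the following properties:
\begin{itemize}
\item It is ergodic (Theorem~\ref{thm:erg}), and the tartan connection hypothesis is automatically satisfied (Theorem~\ref{thm:connect}).
\item It is Bernoulli (Theorem~\ref{thm:bern}). In particular it is mixing, and topologically mixing.
\item Its entropy is $h_\mu(F)=\log\lambda$ (Theorem~\ref{thm:ent}).
\item The homeomorphism $F$ determines $\mu$ and $\lambda$ (Theorem~\ref{thm:unique}).
\end{itemize}
By Ornstein's isomorphism theorem~\cite{O1}, two measurable pseudo-Anosov maps are therefore measurably isomorphic if and only if they have the same dilatation.

The analogy with pseudo-Anosov maps would be complete if $\mu$ were always a measure of maximal entropy. This turns out to be false:
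\begin{itemize}
\item There is a measurable pseudo-Anosov map of the sphere with infinite topological entropy (Theorem~\ref{thm:example}).
\item However, $\htop(F)=\log\lambda$ if the surface can be cut into arbitrarily small pieces by finitely many stream arcs (Theorem~\ref{thm:fine}).
\end{itemize}
We do not decide whether $\mu$ is the only measure of maximal entropy in the latter case.

\smallskip
The obstacle to ergodicity is the following. By the Hopf argument, each tartan lies in one ergodic component. A dense unstable streamline has to run across any rectangle bounded by fibers of a tartan, as observed in~\cite[Lemma~5.6]{dyn}. But the definition compares stream measures only inside tartans, so the points where the streamline meets the stable fibers might form a null set. For surface diffeomorphisms, crossings of this kind are exploited in~\cite{RRTU,BCS} by means of Sard-type theorems, which are not available here. We use recurrence and tameness instead, to show that holonomy from the streamline to the tartan is Lipschitz (Section~\ref{sec:cross}).

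The same estimate yields continuous functions which are Lipschitz along all streamlines. These take the place of smooth coordinates in arguments which go back to Ornstein and Weiss~\cite{OW} and to Ledrappier and Strelcyn~\cite{LS}. The closest results on the Bernoulli property need a smooth map in the background: Alansari~\cite{Al} treats hyperbolic measures with local product structure, and Crovisier, Garc\'ia-Sassi, Lima and Tal~\cite{CGLT} treat measures of maximal entropy for transitive monotone factors of smooth surface diffeomorphisms.

The example combines two known techniques. One is Rees's method for adding entropy to a rotation~\cite{Re}, developed by B\'eguin, Crovisier and Le Roux~\cite{BCL}. The other is Thurston's construction of affine maps from multitwists~\cite{Th}, extended to surfaces of infinite type by Hooper~\cite{Ho}. The versions we need are proved in full.

\section{Turbulations, tartans, and boxes}

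We first recall the definitions of~\cite[Section~2]{dyn}, and then single out a convenient kind of tartan. Throughout, $\Sigma$ is a compact surface with a metric $d$. The \emph{ambient measure} $\mu$ is a Borel probability measure on $\Sigma$ which has no atoms, has full support, and vanishes on $\partial\Sigma$.

\begin{defns}[Measured turbulation, tameness]
A \emph{measured turbulation} divides a Borel set of full measure into \emph{streamlines}. Each streamline is the image of a continuous injection of $\R$, and the images of nontrivial intervals are its \emph{stream arcs}. It carries a non-atomic \emph{stream measure} $\nu$, which is positive on stream arcs and finite on compact ones. The turbulation is \emph{tame} if the diameter of a stream arc tends to zero uniformly with its measure.
\end{defns}

\begin{defns}[Tartan, compatibility]
Given a \emph{stable} and an \emph{unstable} turbulation, a \emph{tartan} $R$ consists of a family of disjoint stable stream arcs and a family of disjoint unstable stream arcs. These are its \emph{fibers}. The following are required.
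\begin{enumerate}[(a)]
\item The unions $R^s$ and $R^u$ of the two families are Borel sets, and lie in a common open disk.
\item The measures of the fibers are bounded.
\item Each stable fiber meets each unstable fiber in one point, and does so transversely unless that point is an endpoint of one of them.
\item The fibers of each kind can be ordered so that every fiber of the other kind meets them in this order.
\end{enumerate}
We write $R^\pitchfork=R^s\cap R^u$, and $\fs(x)$, $\fu(x)$ for the fibers through $x\in R^\pitchfork$. The tartan has \emph{positive measure} if $\mu(R^\pitchfork)>0$. It is \emph{compatible} if, for all stable and unstable fibers $\fs$ and $\fu$, the bijection
\[
(\fs\cap R^\pitchfork)\times(\fu\cap R^\pitchfork)\to R^\pitchfork,\qquad (x,y)\mapsto \fu(x)\cap\fs(y),
\]
is bi-measurable and carries the product of the stream measures to $\mu$.
\end{defns}

\begin{defn}[Measurable pseudo-Anosov map]
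A $\mu$-preserving homeomorphism $F$ of $\Sigma$ is \emph{measurable pseudo-Anosov}, with \emph{dilatation} $\lambda>1$, if it preserves a stable and an unstable turbulation such that:
\begin{enumerate}[(a)]
\item $F$ multiplies the measures of stable stream arcs by $1/\lambda$, and those of unstable stream arcs by $\lambda$;
\item the turbulations are tame, they are topologically transverse almost everywhere, and all of their streamlines are dense;
\item the sets $R^\pitchfork$ of countably many positive measure compatible tartans cover almost all of $\Sigma$, and every non-empty open set contains a positive measure compatible tartan.
\end{enumerate}
\end{defn}

Nothing is assumed about how the stream measure varies from one streamline to another, not even measurability, and we shall not need such an assumption.

From now until the end of Section~\ref{sec:entropy}, $F$ is a measurable pseudo-Anosov map. Its positive powers are measurable pseudo-Anosov too, as is $F^{-1}$ with the turbulations exchanged. In a positive measure compatible tartan, sliding along fibers of one kind preserves the stream measures of subsets of $R^\pitchfork$ in fibers of the other kind~\cite[Lemma~2.6]{dyn}.

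\begin{defn}[Box]
A \emph{box} is a closed rectangle $D$, contained in an open disk of $\Sigma$, together with a positive measure compatible tartan. The stable fibers are required to be closed arcs crossing $D$ from bottom to top, and the unstable fibers closed arcs crossing it from left to right. The four sides of $D$ are among the fibers.
\end{defn}

The image of a box under a power of $F$ is a box.

\begin{lem}\label{lem:box}
From any positive measure compatible tartan one obtains a box by discarding and shortening fibers.
\end{lem}

\begin{proof}
Let $U$ be an open disk containing the tartan $R$. Choose fibers $\fs_1<\dots<\fs_4$ and $\fu_1<\dots<\fu_4$ which divide the fibers of each kind into five ranges of positive measure. Let $c$ be the Jordan curve formed by arcs of $\fs_1,\fs_2,\fu_1,\fu_2$.

The set $(R^s\cup R^u)\setminus c$ has an \emph{inner part}, formed by the portions of the intermediate fibers between opposite sides of $c$, and an \emph{outer part}, formed by everything else. The inner part is connected. So is the outer part, since there are whole fibers beyond each side of $c$, and each remaining piece meets one of them. Intermediate fibers cross $c$ transversely, so the two parts lie on opposite sides of $c$ in the sphere $U\cup\{\infty\}$. Let $\Delta$ be the side containing the inner part.

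Define $c'$ and $\Delta'$ in the same way from $\fs_3,\fs_4,\fu_3,\fu_4$. Each of $c$ and $c'$ lies in the outer part of the other, so $\Delta$ and $\Delta'$ are disjoint. One of them therefore omits $\infty$. Let $D$ be its closure, and intersect the fibers with $D$. Compatibility is inherited from $R$.
\end{proof}

\begin{notn}[$P$, $L$, $w^u$, $a$, $b$, the core $V$]
For a box $D$ with tartan $R$, write $P=R^\pitchfork$, and let $L$ bound the measures of the fibers. Neither $w^u=\nu(\fu\cap P)$ nor
\[
a(\fs)=\nu\bigl(\{x\in\fu\cap P: x\text{ is to the left of }\fs\}\bigr)/w^u
\]
depends on the unstable fiber $\fu$. Define $a\colon D\to[0,1]$ by
\[
a(z)=\sup\{a(\fs): z\text{ is on or to the right of }\fs\}.
\]
Define $b\colon D\to[0,1]$ likewise, using unstable fibers ordered from bottom to top. The \emph{core} of the box is $V=\{z\in D: a(z),b(z)\in(1/3,2/3)\}$.
\end{notn}

\begin{lem}\label{lem:coord}
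The following hold in any box, as do their analogs with the two directions exchanged.
\begin{enumerate}[(a)]
\item $a$ sends $\nu|_{\fu\cap P}/w^u$ to Lebesgue measure on $[0,1]$, and $(a,b)$ sends $\mu|_P/\mu(P)$ to Lebesgue measure on $[0,1]^2$.
\item $a$ is continuous. If $a(y)<a(\fs)<a(z)$, then every path in $D$ from $y$ to $z$ meets $\fs$.
\item Only countably many values of $a$ are taken on more than one stable fiber.
\item If $O\subset\Sigma$ is open, then $\{x\in P:\fu(x)\cap O\neq\emptyset\}$ is $\mu$-measurable.
\end{enumerate}
In particular the core is open in $\Sigma$, and $\mu(P\cap V)>0$.
\end{lem}

\begin{proof}
Part (a) holds by compatibility, because $a$ is the distribution function of a non-atomic measure. It shows that the values $a(\fs)$ are dense in $[0,1]$. Each stable fiber $\fs$ other than a side separates $D$ into two relatively open sets, with $a\le a(\fs)$ on one and $a\ge a(\fs)$ on the other. This gives (b). Two stable fibers with the same value bound an open set on which $a$ takes that value, which gives (c). Finally, the set in (d) differs by a null set from $P\cap b^{-1}(b(R^u\cap O))$. The set $b(R^u\cap O)$ is analytic, and hence Lebesgue measurable.
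\end{proof}

\begin{lem}\label{lem:inject}
Almost every $x\in P$ is the only point of $D$ with coordinates $(a(x),b(x))$.
\end{lem}

\begin{proof}
Fix $\epsilon>0$. If $D$ is identified with a round disk, then each Jordan domain in it lies in the convex hull of its boundary. By tameness, there is therefore some $\delta>0$ such that any subdisk bounded by four stream arcs of measure less than $\delta$ has diameter less than $\epsilon$.

Choose $N+1$ fibers of each kind, including the sides, whose consecutive coordinates differ by at most $2/N$. They cut $D$ into $N^2$ cells, each meeting $P$ in measure at most $4/N^2$. Each chosen fiber contains at most $L/\delta$ edges of measure at least $\delta$. So the cells with such an edge meet $P$ in total measure $O(1/N)$.

For almost every $x$ in $P$ outside these cells, all points with the same coordinates as $x$ lie in the same cell, and so are within $\epsilon$ of $x$. Let $N\to\infty$ and then $\epsilon\to0$.
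\end{proof}

\section{Arcs which cross a box}\label{sec:cross}

The coordinate $a$ is evidently Lipschitz along the unstable fibers of a box. In this section we prove that it is Lipschitz along \emph{all} unstable stream arcs in the box, including those which lie in gaps of the tartan.

A streamline, parameterized by its measure, is an interval with Lebesgue measure, so the Lebesgue density theorem applies to it. By Fubini's theorem, any Borel subset of $P$ of positive measure contains one of its own density points along an unstable fiber. We use such points as follows.

\begin{lem}\label{lem:zoom}
Let $x$ be a density point of a Borel set $A$ along its unstable streamline. For infinitely many $n>0$, let $J_n$ be an unstable stream arc containing $F^n(x)$. If the measures $\nu(J_n)$ are bounded, then $\nu(J_n\setminus F^n(A))\to0$.
\end{lem}

\begin{proof}
The arc $F^{-n}(J_n)$ contains $x$ and has measure $O(\lambda^{-n})$. Its part outside $A$ therefore has measure $o(\lambda^{-n})$.
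\end{proof}

The next lemma says that a path which crosses the stable fibers has to be stretched at least as fast as the unstable fibers are.

\begin{lem}[Crossing]\label{lem:cross}
Let $D$ be a box, and let $3\rho$ be the distance between $\{a\le1/3\}$ and $\{a\ge2/3\}$. Let $\gamma\colon[0,l]\to D$ be a path and let $\delta>0$. Suppose that for all sufficiently large $n$,
\begin{equation}\label{eq:slowpath}
|s-s'|<\delta\lambda^{-n}\quad\Longrightarrow\quad d\bigl(F^n(\gamma(s)),F^n(\gamma(s'))\bigr)\le\rho.
\end{equation}
Then $|a(\gamma(l))-a(\gamma(0))|\le 4Ll/(w^u\delta)$.
\end{lem}

\begin{proof}
We may assume that $t_0=a(\gamma(0))$ is less than $t_1=a(\gamma(l))$. For $t\in(t_0,t_1)$ let $\tau(t)=\min\{s:a(\gamma(s))=t\}$. The function $\tau$ is increasing, so it is differentiable almost everywhere and $\int_{t_0}^{t_1}\tau'\le l$. It suffices to prove that $\tau'\ge w^u\delta/(4L)$ almost everywhere.

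By Poincar\'e recurrence and Fubini's theorem, there is an unstable fiber $\fu$ such that $\nu$-almost every $x\in\fu\cap P$ returns to $P$ infinitely often. Almost every such $x$ is a density point of $\fu\cap P$. By Lemma~\ref{lem:coord}(a), it is enough to prove the inequality at $t=a(x)$, where $x$ has both properties and $\tau'(t)$ exists.

Let $n$ be a large return time of $x$, and put $e_n=2L\lambda^{-n}/w^u$. The parts of the fiber $\fu(F^n(x))$ on which $a\le1/3$ and on which $a\ge2/3$ each have measure at least $w^u/3$. By Lemma~\ref{lem:zoom} they contain points $F^n(y)$ and $F^n(y')$ with $y,y'\in\fu\cap P$. Thus
\[
d(F^n(y),F^n(y'))\ge3\rho.
\]
The points $y$ and $y'$ are joined to $x$ by subarcs of $\fu$ of measure at most $L\lambda^{-n}$, so $a(y)$ and $a(y')$ lie in $(t-e_n,t+e_n)$. By Lemma~\ref{lem:coord}(b) there are parameters
\[
s,s'\in[\tau(t-e_n),\tau(t+e_n)]\quad\text{with}\quad\gamma(s)\in\fs(y),\quad\gamma(s')\in\fs(y').
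\]

By tameness, the $F^n$-images of all stable fibers have diameter less than $\rho$ when $n$ is large. Hence $F^n(\gamma(s))$ and $F^n(\gamma(s'))$ are more than $\rho$ apart, and \eqref{eq:slowpath} gives
\[
\tau(t+e_n)-\tau(t-e_n)\ge|s-s'|\ge\delta\lambda^{-n}.
\]
Divide by $2e_n$, and let $n\to\infty$ through return times.
\end{proof}

To prove ergodicity and uniqueness together, we consider a second measurable pseudo-Anosov structure for the same homeomorphism $F$. It has its own ambient measure $\mu'$, stream measures $\nu'$ and dilatation $\lambda'\le\lambda$. Its objects are called \emph{primed}. The two structures are allowed to coincide.

\begin{lem}\label{lem:lip}
Let $D$ be an unprimed box, with core $V$. Then there is a constant $C$ such that the following hold.
\begin{enumerate}[(a)]
\item Along every primed unstable stream arc in $D$, the function $b$ is constant, and $a$ is $C$-Lipschitz with respect to $\nu'$.
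\item Suppose that a Borel set $A$ contains, for almost every $t\in[0,1]$, a stable fiber of $D$ with $a(\fs)=t$. Then every primed unstable stream arc $J$ which meets both $V$ and $\Sigma\setminus D$ satisfies $\nu'(J\cap A)\ge1/(3C)$.
\end{enumerate}
Moreover, $\lambda'=\lambda$.
\end{lem}

\begin{proof}
Let $\gamma$ parameterize a compact primed unstable arc in $D$ by its measure. Choose $\delta$ so that primed unstable arcs of measure less than $\delta$ have diameter at most $\rho$. Since $\lambda'\le\lambda$, condition~\eqref{eq:slowpath} holds, and so $a$ is Lipschitz with constant $C=4L/(w^u\delta)$. The diameter of the image of $F^{-n}\circ\gamma$ tends to zero. So Lemma~\ref{lem:cross} applies to $F^{-1}$ and $b$ with \emph{every} $\delta>0$, and $b$ is constant. This proves (a).

An arc $J$ as in (b) has a subarc $J_0\subset D$ running from $V$ to $\partial D$. Since $b$ is constant on $J_0$, this subarc ends on the left or right side. Thus $a(J_0)$ contains $[0,1/3]$ or $[2/3,1]$. By Lemma~\ref{lem:coord}(b), $a(J_0\cap A)$ contains almost all of this interval, and (b) follows from the Lipschitz bound.

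If $\lambda'<\lambda$, then \eqref{eq:slowpath} holds for every $\delta>0$, so $a$ is constant on primed unstable arcs in $D$. But primed streamlines are dense, so an arc $J_0$ as above exists. This is a contradiction.
\end{proof}

\section{Ergodicity}

Let $\phi\colon\Sigma\to\R$ be continuous, and write $\phi^+(x)=\lim\frac1n\sum_{i=0}^{n-1}\phi(F^i(x))$ wherever the limit exists. We use two consequences of the Hopf argument~\cite[Lemmas~7.1 and~7.3]{dyn}. First, if $\phi^+$ exists at a point of a stable streamline, then it exists and has the same value on the whole streamline. Second, $\phi^+$ is almost everywhere constant on $R^\pitchfork$, for each positive measure compatible tartan $R$. What has to be shown is that the constant does not depend on the tartan.

\begin{lem}\label{lem:same}
Let $D$ be a box and $D'$ a primed box. Suppose that $\phi^+=c$ $\mu$-almost everywhere on $P$, and that $\phi^+=c'$ $\mu'$-almost everywhere on $P'$. Then $c=c'$.
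\end{lem}

\begin{proof}
For $k\ge0$, let $Y_k$ be the set of $x\in P'$ for which $F^k(\fu'(x))$ meets both $V$ and $\Sigma\setminus D$. It is $\mu'$-measurable by Lemma~\ref{lem:coord}(d).

We claim that $\mu'(Y_k)>0$ for some $k$. Almost every $x\in P'\cap V'$ satisfies $F^{-k}(x)\in P'\cap V'$ for infinitely many $k>0$. For these $k$, the arc $F^k(\fu'(F^{-k}(x)))$ extends on each side of $x$ for a measure which tends to infinity with $k$. The unstable streamline of $x$ is dense, so this arc eventually meets both $V$ and $\Sigma\setminus D$. Therefore $\bigcup_kF^k(Y_k)$ contains almost all of $P'\cap V'$, and the claim follows. Fix such a $k$.

The Borel sets $A=\{\phi^+=c\}$ and $A'=\{\phi^+=c'\}$ are invariant. By Poincar\'e recurrence, almost every point of $Y_k$ lies in $A'$ and returns to $Y_k$ infinitely often. So some such point $x$ is a density point of $A'$ along its primed unstable fiber. For each return time $n$ put $J_n=F^k(\fu'(F^n(x)))$. These arcs have bounded measure, and $F^{n+k}(x)\in J_n$. Hence $\nu'(J_n\setminus A')\to0$ by Lemma~\ref{lem:zoom}.

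On the other hand, $A$ contains almost all of $P$, and contains every stable fiber which it meets. So Lemma~\ref{lem:lip}(b) gives $\nu'(J_n\cap A)\ge1/(3C)$. Therefore $A$ and $A'$ intersect, and $c=c'$.
\end{proof}

\begin{thm}\label{thm:erg}
Measurable pseudo-Anosov maps are ergodic, as are all of their positive powers.
\end{thm}

\begin{proof}
Apply Lemmas~\ref{lem:box} and~\ref{lem:same}, with the two structures equal, to countably many tartans covering almost all of $\Sigma$. They show that $\phi^+$ is almost everywhere constant for every continuous $\phi$, so $F$ is ergodic. The same applies to each $F^m$.
\end{proof}

\begin{thm}\label{thm:unique}
If a homeomorphism is measurable pseudo-Anosov in two ways, then the two dilatations are equal, and so are the two ambient measures.
\end{thm}

\begin{proof}
Label the structures so that $\lambda'\le\lambda$. Then $\lambda'=\lambda$ by Lemma~\ref{lem:lip}. By Theorem~\ref{thm:erg}, the constants in Lemma~\ref{lem:same} are $\int\phi\,d\mu$ and $\int\phi\,d\mu'$. They agree for every continuous $\phi$.
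\end{proof}

\section{The Bernoulli property}

Tameness gives no rate at which stream arcs shrink in the metric $d$, so partitions into metric balls are of little use here. We work instead with partitions whose boundaries are thin with respect to the stream measures.

\begin{defns}[Stream Lipschitz, regular value, admissible partition]
A continuous function $f\colon\Sigma\to\R$ is \emph{stream Lipschitz} if there is a constant $C$ such that $f$ oscillates by at most $C\nu(J)$ on every stable or unstable stream arc $J$. A number $t$ is a \emph{regular value} of $f$ if
\[
\sum_{n\ge0}\mu\bigl(\{|f-t|\le\lambda^{-n/2}\}\bigr)<\infty.
\]
A finite partition is \emph{admissible} if it is generated by finitely many sets $\{f>t\}$, with $f$ stream Lipschitz and $t$ a regular value of $f$.
\end{defns}

The integral of the displayed sum with respect to $t$ is finite, so almost every $t$ is regular. If $t$ is regular, then by the Borel--Cantelli lemma almost every $x$ satisfies
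\begin{equation}\label{eq:BC}
|f(F^n(x))-t|>\lambda^{-|n|/2}\qquad\text{for all sufficiently large }|n|.
\end{equation}

Given a box $D$, put
\[
g=\min(a,1-a,b,1-b),
\]
and extend each of $g$, $ga$ and $gb$ by zero outside $D$. These functions vanish on $\partial D$. By Lemma~\ref{lem:lip}(a), applied to $F$ and to $F^{-1}$, they are stream Lipschitz. So are their compositions with powers of $F$.

\begin{lem}\label{lem:generate}
There is an increasing sequence of admissible partitions which generates the Borel $\sigma$-algebra modulo $\mu$.
\end{lem}

\begin{proof}
The functions $g$, $ga$ and $gb$ determine $(a,b)$ wherever $g>0$. By Lemma~\ref{lem:inject}, they distinguish almost every point of $P$ from all other points of $\Sigma$. By ergodicity, their compositions with the powers of $F$ separate the points of a set of full measure. Choose a countable dense set of regular values for each composition, and introduce the corresponding sets one at a time.
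\end{proof}

Fix an admissible partition $\cQ$. Let $\pi_N^+(x)$ and $\pi_N^-(x)$ be the sequences of elements of $\cQ$ which contain $F^n(x)$ and $F^{-n}(x)$ respectively, for $n\ge N$.

In any box, let $p^+\colon P\to P$ be the projection along stable fibers to the bottom side, and $p^-$ the projection along unstable fibers to the left side. By compatibility, $p^+$ and $p^-$ are Borel maps, and are independent under $\mu|_P/\mu(P)$. For $n\geq0$, a stream Lipschitz function differs by at most $CL\lambda^{-n}$ at the points $F^{\pm n}(x)$ and $F^{\pm n}(p^\pm(x))$. Therefore \eqref{eq:BC} gives
\begin{equation}\label{eq:proj}
\pi_N^\pm(x)=\pi_N^\pm(p^\pm(x))\quad\text{for almost every $x\in P$ and all $N\ge N(x)$.}
\end{equation}

\begin{lem}\label{lem:tail}
The tail $\sigma$-algebras $\cT^\pm=\bigcap_N\sigma(\pi_N^\pm)$ are trivial modulo $\mu$.
\end{lem}

\begin{proof}
The two tails of a finite partition agree modulo $\mu$, by the theorem of Rokhlin and Sinai~\cite{RS}. So if $A\in\cT^+$, then \eqref{eq:proj} shows that the indicator function of $A$ is, almost everywhere on $P$, both a function of $p^+$ and a function of $p^-$. By independence it is almost everywhere constant on $P$.

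It follows that $P$ is contained, modulo $\mu$, in an atom of $\cT^+$. The map $F$ permutes the atoms and preserves their measures, so some power $F^m$ fixes this one. Since $F^m$ is ergodic, the atom has full measure.
\end{proof}

\begin{thm}\label{thm:bern}
Measurable pseudo-Anosov maps are Bernoulli.
\end{thm}

\begin{proof}
Let $\cQ$ be admissible, let $m_N^\pm$ be the distribution of $\pi_N^\pm$ under $\mu$, and let $\|\cdot\|$ denote total variation. Consider the set $\mathcal V$ of functions $\phi\in L^1(\mu)$ for which
\[
\Bigl\|(\pi_N^-,\pi_N^+)_*(\phi\mu)-\Bigl(\int\phi\,d\mu\Bigr)\,m_N^-\times m_N^+\Bigr\|\to0\qquad\text{as }N\to\infty.
\]
It is a closed linear subspace of $L^1(\mu)$.

Let $E=(p^-)^{-1}(A)\cap(p^+)^{-1}(B)$ be a product set of positive measure in some box, and let $\mu_E$ be $\mu$ conditioned on $E$. Under $\mu_E$, the variables $\pi_N^-\circ p^-$ and $\pi_N^+\circ p^+$ are independent. By \eqref{eq:proj}, they agree with $\pi_N^-$ and $\pi_N^+$ with probability tending to~$1$. Hence the total variation distance between $(\pi_N^-,\pi_N^+)_*\mu_E$ and the product of its marginals tends to zero. By Lemma~\ref{lem:tail} and the reverse martingale theorem,
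\[
\|(\pi_N^\pm)_*\mu_E-m_N^\pm\|=\bigl\|\mathbb E\bigl(1_E/\mu(E)\mid\pi_N^\pm\bigr)-1\bigr\|_{L^1}\to0.
\]
Therefore $1_E\in\mathcal V$.

It follows that $\mathcal V$ contains every integrable function supported on the set $P$ of a box. Countably many iterates of $P$ cover almost all of $\Sigma$, so $\mathcal V=L^1(\mu)$. The statement that $1\in\mathcal V$ says precisely that $\cQ$ is weak Bernoulli.

A weak Bernoulli partition generates a Bernoulli factor~\cite{FO}, and a system generated by an increasing sequence of Bernoulli factors is Bernoulli~\cite{O2}. The result follows from Lemma~\ref{lem:generate}.
\end{proof}

In particular $F$ is mixing, and since $\mu$ has full support, it is topologically mixing. We can now return to the hypothesis under which ergodicity was proved in~\cite{dyn}.

\begin{thm}\label{thm:connect}
The stable streamlines through the fibers of any positive measure compatible tartan cover almost all of $\Sigma$, and so do the unstable ones. In particular, the tartan connection hypothesis always holds.
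\end{thm}

\begin{proof}
By Lemma~\ref{lem:box} and symmetry, it is enough to consider the union $A$ of the stable streamlines through the fibers of a box $D$. Write $\mu_*$ for inner measure, and let $D'$ be any box of the same structure. We claim that $\mu_*(F^n(A)\cap P')\to\mu(P')$ as $n\to\infty$.

Let $\mathcal N$ be an infinite set of positive integers. By mixing, $\mu(P\cap F^{-n}(P'))\to\mu(P)\mu(P')>0$. So the set of $x\in P$ with $F^n(x)\in P'$ for infinitely many $n\in\mathcal N$ has positive measure. Choose such an $x$ which is a density point of $P$ along $\fu(x)$. For these $n$, Lemma~\ref{lem:zoom} gives $\nu(\fu'(F^n(x))\setminus F^n(P))\to0$. The stable fibers of $D'$ which meet $F^n(P)$ lie in $F^n(A)$. By compatibility, the convergence in the claim holds along an infinite subset of $\mathcal N$. Since $\mathcal N$ was arbitrary, the claim follows.

Apply the claim to finitely many iterates of $D$ whose sets $F^k(P)$ cover all but an arbitrarily small part of $\Sigma$. This gives $\mu_*(A)=\mu_*(F^n(A))\to1$.
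\end{proof}

\section{Entropy}\label{sec:entropy}

Write $d_n(x,y)=\max_{0\le i<n}d(F^i(x),F^i(y))$. We use Katok's formula~\cite[Theorem~1.1]{Ka}: if $m$ is ergodic and $0<\kappa<1$, then
\[
h_m(F)=\lim_{\epsilon\to0}\limsup_{n\to\infty}\tfrac1n\log N(n,\epsilon),
\]
where $N(n,\epsilon)$ is the least number of $d_n$-balls of radius $\epsilon$ which cover a set of $m$-measure at least $\kappa$.

\begin{lem}\label{lem:upper}
If an ergodic invariant probability measure $m$ gives positive mass to the closure of $R^\pitchfork$ for some tartan $R$, then $h_m(F)\le\log\lambda$.
\end{lem}

\begin{proof}
Given $\epsilon>0$, let $\delta$ be such that stream arcs of measure less than $\delta$ have diameter at most $\epsilon$. Replacing $R$ by a forward iterate does not change the mass of $\overline{R^\pitchfork}$, so we may assume that the stable fibers have measure less than $\delta$. Cut one unstable fiber into $O(\lambda^n)$ arcs of measure less than $\delta\lambda^{-n}$. The union of the stable fibers through one such arc has $d_n$-diameter at most $3\epsilon$. The closures of these unions cover $\overline{R^\pitchfork}$, and Katok's formula applies.
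\end{proof}

\begin{thm}\label{thm:ent}
A measurable pseudo-Anosov map with dilatation $\lambda$ has entropy $h_\mu(F)=\log\lambda$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:upper}, only the lower bound remains. Fix a box, and a regular value $t\in(0,1/3)$ of its function $g$. Let $X$ be the set of points of $R^u\cap\{g>t\}$ at which the value of $b$ is taken on just one unstable fiber. By Lemma~\ref{lem:coord}, $X$ is Borel and $P_0=P\cap X$ has positive measure.

Let $\beta=b\,1_X$. Two points with the same non-zero value of $\beta$ lie on the same unstable fiber. Also, $\beta$ is constant on every unstable stream arc on which $g$ omits the value $t$.

Let $\xi_n$ be the measurable partition into common level sets of the functions $\beta\circ F^i$ with $i\le n$. Then $\xi_n=F^{-n}\xi_0$, and $\xi_{n+1}$ refines $\xi_n$. Write $\mu_x$ for the conditional measure on $\xi_0(x)$, and put $I(x)=-\log\mu_x(\xi_1(x))$. If a finite partition $\cQ$ is coarser than $\xi_1$, then $\bigvee_{n\ge1}F^n\cQ$ is coarser than $\xi_0$, so $H(\cQ\mid\xi_0)\le h_\mu(F,\cQ)$. Taking the supremum over $\cQ$ gives $\int I\,d\mu=H(\xi_1\mid\xi_0)\le h_\mu(F)$. By the ergodic theorem, almost everywhere
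\begin{equation}\label{eq:info}
-\frac1n\log\mu_x(\xi_n(x))=\frac1n\sum_{i=0}^{n-1}I(F^i(x))\longrightarrow\int I\,d\mu\le h_\mu(F).
\end{equation}

We next identify $\mu_x$ on $P_0$. By \eqref{eq:BC}, and because $\mu(\{g=t\})=0$, for almost every $x$ there is some $\kappa>0$ with $|g(F^{-n}(x))-t|>\kappa\lambda^{-n}$ for all $n\ge0$. Since $g$ is stream Lipschitz, $\xi_0(x)$ then contains a neighborhood of $x$ in its unstable streamline. So on almost every unstable fiber $\fu$, countably many elements of $\xi_0$ carry all of $\nu|_{\fu\cap P_0}$. By compatibility, the measures $\nu|_{\fu\cap P_0}$, once normalized, are the conditional measures of $\mu|_{P_0}$ given $\beta$. Conditioning further on $\xi_0$, we find that for almost every $x\in P_0$ there is a constant $c(x)\in(0,\infty)$ with
\[
\mu_x|_{P_0}=c(x)\,\nu|_{\xi_0(x)\cap P_0}.
\]

If $x$ and $F^n(x)$ both lie in $P_0$, then $\xi_n(x)\subset F^{-n}(\fu(F^n(x)))$, and hence
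\[
\mu_x(\xi_n(x)\cap P_0)\le c(x)L\lambda^{-n}.
\]
The ratio $\mu_x(\xi_n(x)\cap P_0)/\mu_x(\xi_n(x))$ is the martingale $\mathbb E(1_{P_0}\mid\xi_n)$. Its limit is a conditional expectation of $1_{P_0}$, and so is positive almost everywhere on $P_0$. Thus, for almost every $x\in P_0$, we have $\mu_x(\xi_n(x))=O(\lambda^{-n})$ along the infinitely many return times to $P_0$. Comparing with \eqref{eq:info} gives $h_\mu(F)\ge\log\lambda$.
\end{proof}

\begin{defn}[Fine turbulations]
The pair of turbulations is \emph{fine} if for every $\epsilon>0$ there is a finite union $\Gamma$ of compact stream arcs such that each component of $\Sigma\setminus\Gamma$ has diameter at most $\epsilon$.
\end{defn}

\begin{thm}\label{thm:fine}
A measurable pseudo-Anosov map satisfies $\htop(F)\ge\log\lambda$, with equality if its turbulations are fine.
\end{thm}

\begin{proof}
The inequality follows from Theorem~\ref{thm:ent} and the variational principle. Suppose that the turbulations are fine. Given $\epsilon$, take $\Gamma$ as in the definition, and put $\Gamma_n=\bigcup_{0\le i<n}F^{-i}(\Gamma)$. Each component of $\Sigma\setminus\Gamma_n$ has $d_n$-diameter at most $\epsilon$, and its closure meets $\Gamma_n$.

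By tameness, $\Gamma$ can be cut into $O(\lambda^n)$ arcs whose images under $F^j$ have diameter at most $\epsilon$ for all $|j|\le n$. So $\Gamma_n$ is covered by $O(n\lambda^n)$ sets of $d_n$-diameter at most $\epsilon$. Hence $\Sigma$ is covered by $O(n\lambda^n)$ sets of $d_n$-diameter at most $3\epsilon$.
\end{proof}

\section{An extension of a rotation}

The rest of the paper shows that equality can fail in Theorem~\ref{thm:fine}. In this section we compactify an irrational rotation of the plane so that infinite entropy appears at infinity. The construction follows the idea of Rees~\cite{Re,BCL}: conjugate along a tall tower whose end floors are small.

Use polar coordinates $(r,\theta)$ on $\R^2$, with $\theta\in\R/\Z$, and let $d$ be the round metric on $S^2=\R^2\cup\{\infty\}$. Let $\Theta$ be the rotation by $\alpha=\sum_{k\geq1}10^{-k!}$.

There are infinitely many reduced fractions $p/q$ with $|\alpha-p/q|<q^{-3}$. For each of them, any $q$ consecutive multiples of $\alpha$ are more than $1/q-1/q^2$ apart in $\R/\Z$. Therefore:
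\begin{enumerate}
\item[(T)] Given $m\geq1$ and $\eta>0$, there are arbitrarily large integers $T$, and open intervals $I\subset\R/\Z$ with $T|I|>1-\eta$, such that the intervals $I+i\alpha$ for $-m\le i\le T+m$ have disjoint closures.
\end{enumerate}

\begin{lem}\label{lem:rees}
There are a homeomorphism $G$ of $S^2$, and a homeomorphism $\Psi$ from $\R^2$ onto a dense open set $\Omega\subset S^2$, such that $G\Psi=\Psi\Theta$ and the restriction of $G$ to $K=S^2\setminus\Omega$ has infinite topological entropy.
\end{lem}

\begin{proof}
Let $(z_n)$ be a dense sequence in $\R^2$. We construct homeomorphisms $\Psi_n$ of $S^2$ fixing $\infty$, increasing radii $r_n\to\infty$, integers $T_n\to\infty$, numbers $\epsilon_n>0$, and sectors $U_n=\{r_n<r<\infty,\ \theta\in I_n\}$, with the following properties.
\begin{enumerate}[(i)]
\item $\Psi_{n+1}=\Psi_n$ on $\{r\le r_n\}$, and $z_n\in\Psi_n(\{r<r_n\})$.
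\item The sectors $\Theta^i(U_n)$ for $-1\le i\le T_n$ are disjoint, and $T_n|I_n|>1-2^{-n}$.
\item $\Psi_n\Theta^i(U_n)$ has diameter less than $2^{-n}$ for $i\in\{-1,0,T_n-1,T_n\}$.
\item For each $k\le n$ there is a finite set $W_{n,k}\subset U_n$ with
\[
\log|W_{n,k}|\ge kT_n\prod_{i=k}^{n-1}(1-2^{-i}),
\]
any two points $w\ne w'$ of which satisfy $d(\Psi_n\Theta^i(w),\Psi_n\Theta^i(w'))>\epsilon_k$ for some $0\le i<T_n$.
\end{enumerate}
Property (iv) for $k=n$ can always be arranged last, by choosing enough points of $U_n$ and then taking $\epsilon_n$ small. We start with $\Psi_1$ the identity, a tower given by (T), and $r_1$ large.

\smallskip
Suppose that stage $n$ is complete. Write $U,I,T$ for $U_n,I_n,T_n$, and put $W=\bigcup_kW_{n,k}$. Apply (T) with $m=T$ and $\eta=2^{-n-1}$ to obtain $T'$ and $I'$, and let
\[
\cJ=\{j: 1\le j\le T'-T-1,\ \ \overline{I'}+j\alpha\subset I\}.
\]
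By uniform equidistribution, $|\cJ|/T'\to|I|$ as $T'\to\infty$. So we can take $T'$ large enough that $|\cJ|\,T\ge(1-2^{-n})T'$. Choose $r'>r_n+1$ so large that $W$ and $z=\Psi_n^{-1}(z_{n+1})$ lie in $\{r<r'\}$, and that $\Psi_n(\{r\ge r'\})$ has diameter less than $2^{-n-1}$. Put $U'=\{r'<r<\infty,\ \theta\in I'\}$.

Let $U^*$ be obtained from $U$ by removing the points $\Theta^{-i}(z)$ for $0\le i<T$, and the closures of the sectors $\Theta^j(U')$ for $j\in[-T,0]\cup[T'-T,T']$. Since $r'>r_n$, the open set $U^*$ is connected, and $W$ lies in its closure.

Choose distinct points $x_\omega\in U'$, indexed by the words $\omega\in W^{\cJ}$. The points $\Theta^j(x_\omega)$ with $j\in\cJ$ are distinct and lie in $U^*$. The compactly supported homeomorphisms of a connected surface act transitively on ordered finite sets of a given size. So there is a homeomorphism $\zeta_0$, compactly supported in $U^*$, which takes each $\Theta^j(x_\omega)$ as close as we wish to $\omega_j$. Define
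\[
\zeta=\Theta^i\zeta_0\Theta^{-i}\ \text{ on }\Theta^i(U)\ \text{ for }0\le i<T,
\]
and let $\zeta$ be the identity elsewhere. Set $\Psi_{n+1}=\Psi_n\zeta$, and $(r_{n+1},T_{n+1},I_{n+1})=(r',T',I')$.

By the choice of $U^*$, the map $\zeta$ fixes $z$ and is the identity on $\Theta^i(U')$ for $i\in\{-1,0,T'-1,T'\}$. Thus (i)--(iii) hold. For $j\in\cJ$ and $0\le i<T$, the point
\[
\Psi_{n+1}\Theta^{j+i}(x_\omega)=\Psi_n\Theta^i\zeta_0(\Theta^j(x_\omega))
\]
is as close as we wish to $\Psi_n\Theta^i(\omega_j)$. So (iv) holds for $k\le n$ with $W_{n+1,k}=\{x_\omega:\omega\in W_{n,k}^{\cJ}\}$. This completes the induction.

\smallskip
Put $G_n=\Psi_n\Theta\Psi_n^{-1}$. In the step above, $\zeta\Theta\zeta^{-1}$ agrees with $\Theta$ except on $\Theta^{-1}(U)$ and $\Theta^{T-1}(U)$. Both maps send these two sets onto $U$ and $\Theta^T(U)$ respectively. By (iii), $G_{n+1}$ is uniformly within $2^{-n}$ of $G_n$, and the same holds for their inverses. Hence $G_n$ converges uniformly to a homeomorphism $G$. By (i), $\Psi_n$ converges on $\R^2$ to a homeomorphism $\Psi$ onto a dense open set, and $G\Psi=\Psi\Theta$.

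Fix $k$ and a positive integer $M$. Suppose that $S^2$ is covered by $N$ sets whose first $M$ iterates under $G$ (starting with the zeroth) have diameter at most $\epsilon_k/2$. For large $n$, the corresponding iterates under $G_n$ have diameter at most $\epsilon_k$. By (iv),
\[
N^{\lceil T_n/M\rceil}\ge|W_{n,k}|\ge e^{kT_n/4}.
\]
Letting $n\to\infty$ gives $\log N\ge kM/4$. Hence $\htop(G)\ge k/4$ for every $k$. An invariant measure carried by $\Omega$ has zero entropy, since $G$ is conjugate to a rotation there. The variational principle therefore gives $\htop(G|_K)=\infty$.
\end{proof}

\section{An example with infinite topological entropy}

We now build a flat structure of finite area on the plane, with a hyperbolic affine automorphism $F_0$ which is asymptotic to $\Theta$ at infinity. Substituting $F_0$ for the rotation in Lemma~\ref{lem:rees} will give the example. The main point is to make the turbulations tame.

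Using the binary expansion of $\alpha$, choose $m_k\in\{1,2\}$ for $k\ge1$ so that
\[
\theta_k=\sum_{i=1}^km_i2^{1-i}\longrightarrow\alpha+2.
\]
Put $\theta_0=0$. Then $2^{k-1}\theta_k\in\Z$, and $|\theta_k-\alpha-2|\le2^{2-k}$.

\begin{lem}\label{lem:heights}
There are $t\in[12,18]$ and numbers $h_k\in[t^{-k},2^{-k}]$, for $k\ge0$, such that the numbers $u_k=h_k+h_{k+1}$ satisfy
\[
th_0=12u_0\qquad\text{and}\qquad th_k=m_k(u_{k-1}+2u_k)\quad\text{for }k\ge1.
\]
\end{lem}

\begin{proof}
Put $h_0=1$ and $h_k=\sigma_kh_{k-1}$. The equations for $k\ge1$ become
\[
\sigma_k=(t/m_k-3-2\sigma_{k+1})^{-1}.
\]
For $t\in[12,18]$, the right-hand side defines a $\frac12$-contraction of $[0,1/2]^{\mathbb N}$ in the supremum metric. Its fixed point depends continuously on $t$, and has $1/t\le\sigma_k\le1/2$. The remaining equation is $t=12(1+\sigma_1(t))$, which has a solution in $[12,18]$ by the intermediate value theorem.
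\end{proof}

\begin{defns}[The surface $S$, blocks, annuli $A_k$]
For $k\ge0$ and $j\in\Z/2^k\Z$, take a Euclidean square $Q_{k,j}$ of side $u_k$. Fold its top side about its midpoint, and do the same to its bottom side. A horizontal segment $e_{k,j}$ divides the square into a lower part $Q_{k,j}^-$ of height $h_k$ and an upper part $Q_{k,j}^+$ of height $h_{k+1}$.

For $k\ge1$ and $j\in\Z/2^{k-1}\Z$, glue the three rectangles
\[
Q_{k-1,j}^+,\qquad Q_{k,2j}^-,\qquad Q_{k,2j+1}^-
\]
side by side, in this order, to form the \emph{block} $B_{k,j}$. Glue the $2^{k-1}$ blocks $B_{k,j}$ side by side in cyclic order to form $A_k$. Form $A_0$ by gluing the two vertical sides of $Q_{0,0}^-$, and regard it as a block as well. The result of all these gluings is the surface $S$.
\end{defns}

After folding, $A_0$ is a closed disk bounded by $e_{0,0}$. Each $B_{k,j}$ is a closed disk bounded by its two vertical sides, by $e_{k-1,j}$ below, and by $e_{k,2j}\cup e_{k,2j+1}$ above. We can therefore identify $S$ homeomorphically with $\R^2$ in such a way that
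\[
A_k=\{k\le r\le k+1\},\qquad B_{k,j}=A_k\cap\{j2^{1-k}\le\theta\le(j+1)2^{1-k}\}.
\]

Cutting every $Q_{k,j}^\pm$ along its vertical midline gives an edge-to-edge tiling of $S$ by rectangles. Away from its discrete set $Z$ of vertices, $S$ has a flat structure with transition maps $z\mapsto\pm z+c$. The area of $S$ is $\sum2^ku_k^2<\infty$. Lengths in $S$ will always refer to this flat structure.

\smallskip
We define two twists. The folded square $Q_{k,j}$ is the quotient of the cylinder $[-u_k/2,u_k/2]\times\R/2u_k\Z$ by $(x,y)\mapsto(-x,-y)$. The shear $(x,y)\mapsto(x,y+4x)$ descends to this quotient, and is the identity on its boundary. Together these shears define a homeomorphism $f_v$ of $S$.

Before its top and bottom are folded, $A_k$ is a cylinder $\R/c_k\Z\times[0,h_k]$, where $c_k=2^{k-1}(u_{k-1}+2u_k)$ for $k\ge1$, and $c_0=u_0$. Define
\[
f_h(x,y)=(x+\theta_{k-1}c_k+ty,\ y)\ \text{ on }A_k\ (k\geq1),\qquad f_h(x,y)=(x+ty,\ y)\ \text{ on }A_0.
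\]
By Lemma~\ref{lem:heights}, $f_h$ is the identity on the top and bottom of $A_0$. For $k\ge1$, it shifts the bottom of $A_k$ by $2^{k-1}\theta_{k-1}$ blocks and the top by $2^{k-1}\theta_k$ blocks. These are integers, so $f_h$ respects the folds. The definitions on $A_k$ and $A_{k+1}$ both translate $e_{k,j}$ onto $e_{k,j+2^k\theta_k}$. So $f_h$ is a homeomorphism of $S$.

The homeomorphism $F_0=f_hf_v$ preserves $Z$ and area. It is affine, with derivative
\[
\pm\begin{pmatrix}1&t\\0&1\end{pmatrix}\begin{pmatrix}1&0\\4&1\end{pmatrix}.
\]
The product has trace $2+4t$, so its larger eigenvalue $\lambda$ satisfies $4t<\lambda<74$. The two eigendirections define stable and unstable foliations of $S\setminus Z$.

Write $\|\cdot\|$ for distance to $0$ in $\R/\Z$. The twist $f_v$ preserves each square, and each square lies in two touching blocks of consecutive annuli. The twist $f_h$ preserves $A_k$, and moves its points through $2^{k-1}\alpha+O(1)$ blocks. Therefore, for $n\in\Z$,
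\begin{equation}\label{eq:disp}
|r(F_0^n(x))-r(x)|\le|n|+1,\qquad\|\theta(F_0^{\pm1}(x))-\theta(x)\mp\alpha\|=O(2^{-r(x)}).
\end{equation}

\begin{defn}[Close points]
Let $x,y\in S$ and $r=\min(r(x),r(y))$. The points $x$ and $y$ are \emph{$C$-close} if
\[
\max(r(x),r(y))\le C(r+1)\qquad\text{and}\qquad\|\theta(x)-\theta(y)\|\le C\,2^{-r/2}.
\]
\end{defn}

The tiles of $S$ shrink exponentially, so a straight segment of length~$1$ could conceivably escape to infinity. The next lemma rules this out in the two eigendirections, because $F_0^{\pm1}$ contracts these faster than the tiles shrink.

\begin{lem}\label{lem:slow}
There is a constant $C\ge1$ such that $F_0(x)$ and $\Theta(x)$ are $C$-close for every $x$, and such that the endpoints of any stable or unstable segment of length at most~$1$ are $C$-close.
\end{lem}

\begin{proof}
The first statement follows from \eqref{eq:disp}.

For the second, put $c=1/(3t)$. We first note that a path of length at most $c\,t^{-r(x)}$ starting at $x$ ends in a block which touches a block containing $x$. Indeed, let $x$ lie in a tile of $A_k$. The tiles which meet this one have sides of length at least $t^{-k-1}/2$. Take the function which equals $1$ at the vertices of this tile, equals $0$ at all other vertices, and is bilinear on each tile. Its gradient has norm less than $3t^{k+1}$, so it stays positive along the path.

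Now let $x$ and $y$ be the endpoints of an unstable segment of length at most~$1$, with $r=r(x)\le r(y)$. The stable case is symmetric. Put
\[
x_i=F_0^{-i}(x),\qquad y_i=F_0^{-i}(y),\qquad \rho_i=\min(r(x_i),r(y_i)).
\]
Let $n\ge0$ be least such that $\lambda^{-n}\le c\,t^{-\rho_n}$. Since $\rho_n\le r+n+1$ and $\lambda>4t$, this inequality holds as soon as $4^{-n}\le c\,t^{-r-1}$. Thus $n=O(r+1)$. The points $x_n$ and $y_n$ lie in touching blocks, so \eqref{eq:disp} gives $r(y)\le r+2n+4=O(r+1)$.

For $i<n$ we have $t^{\rho_i}>c\lambda^i\ge t^{i-2}$. Together with \eqref{eq:disp}, this gives $\rho_i\ge\max(i,r-i)-5$ for $0\le i\le n$. The angle between $x_n$ and $y_n$ is $O(2^{-\rho_n})$. By \eqref{eq:disp}, the angle between $x_i$ and $y_i$ differs by $O(2^{-\rho_i})$ from the angle between $x_{i+1}$ and $y_{i+1}$. Hence
\[
\|\theta(x)-\theta(y)\|=O\Bigl(\sum_{i\ge0}2^{-\max(i,\,r-i)}\Bigr)=O(2^{-r/2}).\qedhere
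\]
\end{proof}

\begin{thm}\label{thm:example}
There is a measurable pseudo-Anosov map of the sphere with infinite topological entropy. In particular, its ambient measure is not a measure of maximal entropy.
\end{thm}

\begin{proof}
Let $G$, $\Psi$, $\Omega$ and $K$ be given by Lemma~\ref{lem:rees}, and $C$ by Lemma~\ref{lem:slow}.

\smallskip\noindent\emph{The embedding.}
We slow $\Psi$ down in the radial direction. Choose decreasing numbers $\eta_j\in(0,1)$ such that any two points of $\{1\le r\le j+2\}$ whose polar coordinates differ by at most $\eta_j$ have $\Psi$-images within $1/j$ of each other. Choose $1\le s_1<s_2<\cdots$ with
\[
C\,2^{-s_j/2}\le\eta_j\qquad\text{and}\qquad\log(s_{j+1}/s_j)\ge\log(2C)/\eta_j.
\]
Let $\chi$ be the homeomorphism of $[0,\infty)$ with $\chi(s_j)=j$ which is linear on $[0,s_1]$, and affine in $\log r$ on each $[s_j,s_{j+1}]$. Define $\Phi\colon S\to\Omega$ by $\Phi(r,\theta)=\Psi(\chi(r),\theta)$. Then $G\Phi=\Phi\Theta$.

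If $s_j\le r\le s_{j+1}$ and $r\le r'\le C(r+1)$, then $r'\le2Cr$, so $\chi(r')-\chi(r)\le\eta_j$. It follows that
\begin{equation}\label{eq:close}
d(\Phi(x),\Phi(y))\le1/j\quad\text{if $x$ and $y$ are $C$-close and }r(x),r(y)\ge s_j.
\end{equation}

\smallskip\noindent\emph{The map.}
Define $F=\Phi F_0\Phi^{-1}$ on $\Omega$, and $F=G$ on $K$. By Lemma~\ref{lem:slow} and \eqref{eq:close}, $d(F(z),G(z))\to0$ as $z\in\Omega$ approaches $K$. So $F$ is a continuous bijection of $S^2$, and hence a homeomorphism. It satisfies $\htop(F)\ge\htop(G|_K)=\infty$.

Let $\mu$ be the image under $\Phi$ of normalized area. It is invariant and non-atomic, and has full support because $\Omega$ is dense. We transport the two foliations to $\Omega$ by $\Phi$. As measure on leaves we use length, multiplied by the constant which makes the product of the stable and unstable measures equal to $\mu$.

\smallskip\noindent\emph{Tameness.}
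Let $\epsilon>0$, and choose $j>1/\epsilon$. Consider a stable or unstable segment of length at most~$1$. If both endpoints have $r\ge s_j$, then their images are within $\epsilon$ of each other by \eqref{eq:close}. Otherwise the segment lies in the compact set $\{r\le C(s_j+1)\}$, on which $\Phi$ is uniformly continuous for the flat metric. So the same conclusion holds if the segment is short enough.

\smallskip\noindent\emph{Mixing.}
We use the following theorem of Coud\`ene~\cite{Co}. Let $F$ be an invertible map of a metric space which preserves a Borel probability measure, let $\phi\in L^2$, and let $\psi$ be a weak limit point of $\phi\circ F^n$ as $n\to\infty$. Then there is a set of full measure on which $\psi$ takes equal values at any two points which are forward asymptotic or backward asymptotic.

By a \emph{parallelogram} we mean one embedded in $S\setminus Z$, with sides in the eigendirections. By tameness and Fubini's theorem, $\psi\circ\Phi$ is almost everywhere constant on each parallelogram. Since $S\setminus Z$ is connected, $\psi$ is almost everywhere constant. Therefore $F$ and $F_0$ are mixing.

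\smallskip\noindent\emph{Dense leaves.}
Let $\Pi$ and $\Pi'$ be parallelograms, and let $\Pi_0$ be a parallelogram in the interior of $\Pi$. By mixing, for all large $n$ there is some $z\in\Pi_0$ with $F_0^{-n}(z)\in\Pi'$. The stable segment of $\Pi$ through $z$ is stretched by $F_0^{-n}$ all the way across $\Pi'$. So $F_0^{-n}(\Pi)$ meets every unstable segment of $\Pi'$.

Almost every $x$ has $F_0^{-n}(x)\in\Pi'$ for arbitrarily large $n$, and its unstable leaf then meets $\Pi$. Letting $\Pi$ range over a countable family whose interiors form a basis, we see that almost every point has a dense unstable leaf. The same holds for stable leaves.

\smallskip\noindent\emph{Turbulations and tartans.}
Take as streamlines the dense leaves which do not end at a vertex. By Lemma~\ref{lem:slow}, a leaf cannot leave every compact set in finite length, so these are injectively immersed complete lines. Only countably many leaves end at vertices, and the set of points whose leaf meets a given open set is open. So the streamlines of each kind fill an invariant Borel set of full measure. The two turbulations are transverse and tame, their streamlines are dense in $S^2$, and $F$ scales their measures by $\lambda^{\mp1}$.

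In any parallelogram, the stable and unstable segments which lie in streamlines form a positive measure tartan, and this is compatible by Fubini's theorem. Countably many of these tartans cover almost all of $S^2$, and every non-empty open set contains one. Thus $F$ is measurable pseudo-Anosov. By Theorem~\ref{thm:ent}, $h_\mu(F)=\log\lambda<\log74$.
\end{proof}

\end{document}
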